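\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\noindent{\bf A density criterion for the logarithmic derivatives
of polynomials having all zeros on a given set}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
Let $E$ be any closed subset of the plane, $D$ a simply connected domain
disjoint from $E$, and $\Omega$ the component of $\mathbb{C}\setminus E$
containing $D$. We prove that the sums
$(z-z_1)^{-1}+\dots+(z-z_n)^{-1}$, $z_k\in E$, are dense in the space of
functions analytic in $D$ if and only if $\Omega$ contains no set of the form
\[\{z:\ {\rm Re}\,P(z)>0\},\]
where $P$ is a non-constant polynomial. This settles, for arbitrary domains and
sets of poles, the approximation problem solved by J.~Korevaar (1964) for
bounded domains. The proof rests on a general principle: if the Kolmogorov
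widths of a set in a Banach space of martingale type $p$ are $p$-summable,
then the finite sums of its elements have the same weak and norm closures.
The principle also gives Korevaar's theorem in $\mathbb{R}^d$ with no regularity
of the boundary, and extends C.K.~Chui's theorem on the Bers spaces
to non-rectifiable curves.}\\

\noindent{\bf 1. Introduction. Main results}

\medskip

In 1949, G.R. MacLane \cite{MacLane} discovered that a function which is
analytic and zero-free inside a rectifiable Jordan curve is a locally uniform
limit of polynomials with zeros on that curve. Passing to logarithmic
derivatives, one arrives at the class $SF(E)$ of simple partial fractions
\begin{equation}\label{spf}
    g_n(z)=\sum_{k=1}^{n}\frac{1}{z-z_k}, \qquad z_1,\dots,z_n\in E,
    \quad n=1,2,\dots
\end{equation}
(the poles may repeat). Up to complex conjugation, $g_n$ is the field of $n$
unit charges placed on $E$. Denote by $A(D)$ the space of functions analytic
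in an open set $D$, with the topology of locally uniform convergence.

In 1964, J. Korevaar \cite{Korevaar} proved that $SF(\partial D)$ is dense in
$A(D)$ for every {\it bounded} simply connected domain $D$.
Later work has gone in three directions.

The first concerns norms which reach the boundary. C.K. Chui \cite{Chui}
established density in the Bers spaces of order $q>2$ for rectifiable Jordan
curves, and D.J. Newman's bound \cite{Newman} excludes $q=2$ in the disk.
Weighted Bergman spaces in the disk were treated in \cite{ABF}.
For poles on the unit circle, M.A. Komarov \cite{Komarov} obtained the estimate
\begin{equation}\label{Komarov}
    \int_{-1}^1 |g_n(x)|^p\,dx>C_p\,n^{p-1},
\end{equation}
which rules out density in $L_p[-1,1]$, $p\ge 1$. Recently E. Bezrukov
\cite{Bezrukov} proved Chui's conjecture on the extremal configuration in
Newman's bound.

The second direction concerns other sets of poles. For compact $E$, the answer
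was found by P.A. Borodin \cite{Bor-2016}: density holds when the
approximation takes place in the bounded components of $\mathbb{C}\setminus E$.
For unbounded sets the situation is different; Korevaar's theorem is false
already for a half-plane. Unbounded domains were studied by J.M. Elkins
\cite{Elkins}, and later by Borodin and K.S. Shklyaev \cite{BS-2021}.
The latter authors found necessary conditions and, separately, sufficient
conditions for domains bounded by finitely many curves with regular behavior
at infinity. To our knowledge, no criterion was known even for $E=\partial D$.

The third direction concerns charges in space. D.T. Piele \cite{Piele}
obtained the analogue of Korevaar's theorem for domains in $\mathbb{R}^3$
with sufficiently smooth boundary. Bounds of Newman type for the ball in
$\mathbb{R}^d$ appeared in \cite{DTV}, \cite{DVV}.

In this paper we solve the second problem completely, and by the same
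method we advance the other two. Let us call the set
\[\{z\in\mathbb{C}:\ {\rm Re}\,P(z)>0\}, \qquad \deg P=m\ge 1,\]
where $P$ is a polynomial, a {\it polynomial half-plane} of degree $m$.
We write $\overline{\mathbb{C}}$ for the Riemann sphere.

\medskip

{\bf Theorem 1.} {\it Let $E\subset\mathbb{C}$ be a non-empty closed set, and
let $D\subset\mathbb{C}\setminus E$ be a non-empty open set such that
$\overline{\mathbb{C}}\setminus D$ is connected. Let $\Omega$ be the union of
those components of $\mathbb{C}\setminus E$ which meet $D$.

{\rm (a)} If $\Omega$ contains no polynomial half-plane, then $SF(E)$ is dense
in $A(D)$.

{\rm (b)} If $\Omega$ contains a polynomial half-plane of degree $m$, then
$SF(E)$ is not dense in $A(D)$. Moreover, every function in its closure
has the form $F'/F$, where $F$ is an entire function of order at most $2m$
with all zeros on $E$.}

\medskip

The assumption on $\overline{\mathbb{C}}\setminus D$ is necessary for density,
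because the integral of $g_n/(2\pi i)$ over any closed contour in $D$ is an
integer. The main assertion is (a). Once a suitable functional is constructed,
part (b) follows by the classical argument of E. Lindwart and G. P\'olya
\cite{LP}.

Part (a) comes from a general theorem on sums of vectors. For a non-empty
subset $M$ of a real Banach space $X$, put
\[R(M)=\{a_1+\dots+a_n:\ a_k\in M,\ n=1,2,\dots\}.\]
The problem of deciding when $R(M)$ is dense was posed by Borodin
\cite{Bor-2014}; see the survey \cite{BS-2023}. Recall that the Kolmogorov
widths of $M$ are
\[d_n(M)=\inf_{\dim L\le n}\ \sup_{a\in M}\ {\rm dist}(a,L),
\qquad n=0,1,\dots,\]
where $L$ runs over linear subspaces of $X$. The space $X$ has
{\it martingale type} $p\in[1,2]$ if there is a constant $T$ such that
\begin{equation}\label{type}
    \mathbb{E}\,\Big\|\sum_l \xi_l\Big\|^p\le T\sum_l \mathbb{E}\,\|\xi_l\|^p
\end{equation}
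for all finite martingale difference sequences $(\xi_l)$ in $X$.
Every Banach space has martingale type $1$. For $1\le p\le 2$, the spaces
$L_p$ of scalar or $\mathbb{R}^d$-valued functions have martingale type $p$.
Every uniformly smooth space has martingale type $p$ for some $p>1$
(see \cite{Pisier}).

\medskip

{\bf Theorem 2.} {\it Let $X$ be a real Banach space of martingale type $p$,
and let $M\subset X$ satisfy
\begin{equation}\label{widths}
    \sum_{n=0}^\infty d_n(M)^p<\infty.
\end{equation}
Then the norm closure of $R(M)$ coincides with its weak closure.
Moreover, $R(M)$ is dense in a closed subspace $Y\supset M$ if and only if
there is no non-zero functional $\ell\in Y^*$ such that}
\begin{equation}\label{obstr}
    \ell(M)\subset[0,\infty) \qquad \text{\it or} \qquad
    \ell(M)\subset\mathbb{Z}.
\end{equation}

The exponent in (\ref{widths}) is sharp for every $p\in[1,2]$. Indeed, take the
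real space $X=L_p[0,1]$ and $M=\{\pm\chi_{[0,t]}:\ 0\le t\le 1\}$. Step functions
give $d_n(M)\le n^{-1/p}$. Since $M$ is connected and symmetric, a functional
satisfying (\ref{obstr}) vanishes on $M$, and so is zero. Nevertheless, the
closure of $R(M)$ consists of integer-valued functions. (This example is
well known in the subject.)

We turn to the fields of unit charges on the boundary of a domain
$D\subset\mathbb{R}^d$, $d\ge 2$:
\begin{equation}\label{field}
    G_n(x)=\sum_{k=1}^n \frac{x-y_k}{|x-y_k|^d}, \qquad
    y_1,\dots,y_n\in\partial D, \quad n=1,2,\dots
\end{equation}

{\bf Theorem 3.} {\it Let $D\subset\mathbb{R}^d$ be any bounded domain with
connected complement. Then the gradient of every function harmonic in $D$
is a locally uniform limit of fields $(\ref{field})$.}

\medskip

{\bf Theorem 4.} {\it Let $D\subset\mathbb{R}^d$ be a bounded domain whose boundary
can be covered by $O(\varepsilon^{-s})$ balls of radius $\varepsilon$,
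$\varepsilon\to 0$. Put $\rho(x)={\rm dist}(x,\partial D)$, and let
\begin{equation}\label{beta}
    1\le p\le 2, \qquad \beta>s+p(d-1)-d.
\end{equation}
Then the gradient of every harmonic polynomial is a limit of fields
$(\ref{field})$ in the norm
\begin{equation}\label{norm}
    \|G\|=\Big(\int_D |G(x)|^p\,\rho(x)^\beta\,dx\Big)^{1/p}.
\end{equation}
If $d=2$ and $D$ is a Jordan domain, then $SF(\partial D)$ is dense in the space
of all functions analytic in $D$ with finite norm $(\ref{norm})$.}

\medskip

For $d=2$, $p=1$ and $\beta=q-2$, we obtain density in the Bers space whenever
$q>1+s$. The case $s=1$ contains Chui's theorem, and the case $s=2$ shows that
$q>3$ suffices for every Jordan domain. In the disk, (\ref{beta}) reads
$\beta>p-1$. This is best possible for $p=1$ by \cite{Newman}, and for $p=2$
by \cite{ABF}. We do not prove that (\ref{beta}) is sharp in the other cases.

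\smallskip

{\bf Remark 1.} Two earlier results are closest to Theorem 2. Borodin and
Shklyaev \cite{BS-2023} proved that $R(M)$ is dense if $M$ is a rectifiable curve
in a uniformly smooth space which lies in no half-space $\{\ell\ge 0\}$.
This follows from Theorem 2, because such a curve has $d_n(M)=O(1/n)$, and
an integer-valued functional is constant on it. W. Banaszczyk
\cite{Banaszczyk} proved that closed {\it subgroups} of nuclear spaces are
weakly closed. In Theorem 2 subtraction is not allowed, and no connectedness
of $M$ is assumed.

\medskip

{\bf Corollary 1.} {\it For a simply connected domain $D\ne\mathbb{C}$, the
following are equivalent:

{\rm (i)} $SF(\partial D)$ is dense in $A(D)$;

{\rm (ii)} every zero-free function in $A(D)$ is a locally uniform limit of
polynomials with all zeros on $\partial D$;

{\rm (iii)} $D$ contains no polynomial half-plane.

\noindent If $D$ lies in a half-plane, then {\rm (iii)} means that $D$ contains no
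ordinary half-plane.}

\medskip

{\it Proof.} For $E=\partial D$ we have $\Omega=D$, so (i) and (iii) are
equivalent by Theorem 1. The equivalence of (i) and (ii) is obtained by passing
between $f$ and $\exp\int f$. Finally, a polynomial half-plane of degree $m\ge 2$
meets every sector of opening greater than $\pi/m$, hence lies in no half-plane.

\smallskip

{\bf Remark 2.} Let $D=\{x+iy:\ y>\varphi(x)\}$, where $\varphi$ is continuous and
bounded below. By Corollary 1, density holds exactly when $\varphi$ is unbounded,
however slowly or irregularly it grows. In general, polynomials of higher degree
cannot be dispensed with. For $m\ge 3$, the complement of the $m$ rays
$\{z:\ z^m\in[1,\infty)\}$ contains no half-plane, but it contains
$\{{\rm Re}\,z^m<0\}$, so density fails there.

\smallskip

In (\ref{Komarov}) the segment touches the set of poles, and the kernels
$(x-\zeta)^{-1}$ form an unbounded set in $L_p[-1,1]$. For all closed sets of
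poles which do not touch the segment, there is the following alternative
between density and a bound of Newman type.

\medskip

{\bf Corollary 2.} {\it Let $E$ be a non-empty closed set disjoint from $[-1,1]$,
and let $\Omega$ be the component of $\mathbb{C}\setminus E$ containing $[-1,1]$.
If $\Omega$ contains no polynomial half-plane, then $SF(E)$ is dense in the complex
spaces $C[-1,1]$ and $L_p[-1,1]$, $1\le p<\infty$. If $\Omega$ contains one of
degree $m$, then $SF(E)$ is dense in none of these spaces, and all the
functions $(\ref{spf})$ satisfy}
\[\int_{-1}^1|g_n(x)|\,dx\ge c\sum_{k=1}^n|z_k|^{-2m}, \qquad c=c(E,m)>0.\]

{\it Proof.} The first assertion is Theorem 1(a) for a thin convex neighborhood
$D$ of the segment. For the second, Lemma 4 below gives a functional
$\ell(f)=\sum_{j=0}^N c_jf^{(j)}(0)$ satisfying (\ref{positive}). Adding zero
coefficients, we may assume $N\ge 2m$. Choose polynomials $\varphi_j$ with
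$\int_{-1}^1\varphi_j(x)x^i\,dx=j!\,\delta_{ij}$ for $0\le i,j\le N$, and put
\[\ell_\eta(f)=\sum_{j=0}^N c_j\eta^{-j}\int_{-1}^1\varphi_j(x)f(\eta x)\,dx,
\qquad 0<\eta<1/2.\]
The functionals $\ell_\eta$ and $\ell$ agree on polynomials of degree at most $N$.
Hence, for small $\eta$, Taylor's formula gives
\[\big|(\ell_\eta-\ell)\big((z-\zeta)^{-1}\big)\big|
\le C\eta|\zeta|^{-N-2}\le C'\eta|\zeta|^{-2m}, \qquad \zeta\in E.\]
Thus, for a small fixed $\eta$, the functional $\ell_\eta$ also satisfies
(\ref{positive}), with half the constant. It is bounded on $L_1[-1,1]$,
and both claims follow.

\bigskip

\noindent{\bf 2. Lemmas}

\medskip

In Lemmas 1 and 2, $X$ is a real Banach space satisfying (\ref{type}).
The random walk used in Lemma 1 is a continuous version of the one
introduced by S. Lovett and R. Meka \cite{LM}.

\medskip

{\bf Lemma 1.} {\it Let $V\subset X$ be bounded. For any $v_1,\dots,v_N\in V$ there
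are signs $\varepsilon_i=\pm1$ such that}
\[\Big\|\sum_{i=1}^N\varepsilon_iv_i\Big\|^p\le 256\,T^2\sum_{n=0}^\infty d_n(V)^p.\]

{\bf Proof.} Fix numbers $\sigma_0\ge\dots\ge\sigma_N$ with $\sigma_n>d_n(V)$.
For every $n\le N$, choose vectors $w_{n,1},\dots,w_{n,N}$ lying in one subspace
of dimension at most $n$, so that $\|v_i-w_{n,i}\|\le\sigma_n$.

We construct random points $t^0=0,\,t^1,\,t^2,\dots$ of the cube $[-1,1]^N$.
A coordinate is called free if it differs from $\pm1$. If $t^l$ has no free
coordinates, put $t^{l+1}=t^l$. Otherwise, let $I$ be the set of free coordinates,
and put $k=\#I$, $n=\lfloor k/4\rfloor$. Take a standard Brownian motion $B$ in
$\mathbb{R}^I$, independent of the past, and define $y(\tau)\in\mathbb{R}^I$ by
\[dy=\Pi(\tau)\,dB, \qquad y(0)=(t^l_i)_{i\in I},\]
where $\Pi(\tau)$ is the orthogonal projection onto the subspace
\[\Big\{c\in\mathbb{R}^I:\ \sum_{i\in I}c_iw_{n,i}=0; \quad
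c_i=0 \ \text{ whenever } \ |y_i(\tau)|=1\Big\}.\]
The projection changes at most $k$ times, so the process is well defined.
It is a martingale with values in $[-1,1]^I$. The point $t^{l+1}$ is obtained from
$t^l$ by replacing the coordinates in $I$ with those of $y(8)$.

We need two estimates for this step, both conditional on the past. First,
\[\mathbb{E}\int_0^8{\rm rank}\,\Pi(\tau)\,d\tau=\mathbb{E}|y(8)|^2-|y(0)|^2\le k.\]
As long as more than $k/2$ coordinates are free, the rank exceeds
$k/2-n\ge k/4$. Therefore
\begin{equation}\label{half}
    \mathbb{P}\big(t^{l+1} \text{ has more than } k/2
    \text{ free coordinates}\big)\le 1/2.
\end{equation}

Second, consider the martingale difference
\[\xi_l:=\sum_{i=1}^N(t^{l+1}_i-t^l_i)v_i
=\sum_{i\in I}\big(y_i(8)-y_i(0)\big)(v_i-w_{n,i}).\]
The matrix $2\Pi-{\rm Id}$ is orthogonal, so by L\'evy's theorem
$B'=\int(2\Pi-{\rm Id})\,dB$ is again a standard Brownian motion. Also,
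$y(8)-y(0)=(B(8)+B'(8))/2$. By convexity, (\ref{type}) and
$\mathbb{E}|B_i(8)|^p\le 8$, we get
\begin{equation}\label{step}
    \mathbb{E}\|\xi_l\|^p\le
    \mathbb{E}\,\Big\|\sum_{i\in I}B_i(8)(v_i-w_{n,i})\Big\|^p
    \le 8Tk\,\sigma_{\lfloor k/4\rfloor}^p.
\end{equation}

By (\ref{half}), the expected number of steps with $2^j\le k<2^{j+1}$ is at most $2$
for each $j$. In particular, almost surely $t^l$ reaches a vertex
$(\varepsilon_i)$ of the cube. Apply (\ref{type}) to $\xi_0,\dots,\xi_l$, use
(\ref{step}), and let $l\to\infty$. This gives
\[\mathbb{E}\,\Big\|\sum_{i=1}^N\varepsilon_iv_i\Big\|^p
\le 32\,T^2\sum_{j:\,2^j\le N}2^j\sigma^p_{\lfloor 2^j/4\rfloor}
\le 256\,T^2\sum_{n=0}^N\sigma_n^p.\]
Some choice of signs satisfies the same bound. There are finitely many choices,
so we may let $\sigma_n\to d_n(V)$. Lemma 1 is proved.

\medskip

Let $M$ satisfy (\ref{widths}). Put
\[\omega(\delta)=\Big(256\,T^2\sum_{n=0}^\infty
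\min\{\delta,\,2d_n(M)\}^p\Big)^{1/p}.\]
By dominated convergence, $\omega(\delta)\to0$ as $\delta\to0$. For a finitely
supported positive measure $\nu$ on $M$ we write
\[b(\nu)=\sum_a\nu(\{a\})\,a.\]
Thus $R(M)$ consists of the vectors $b(\nu)$ with non-zero integer-valued $\nu$.
The halving procedure in the next proof goes back to \cite{LSV}.

\medskip

{\bf Lemma 2.} {\it Let $M$ be split into disjoint sets $M_1,\dots,M_J$ of diameter
at most $\delta$. If $\nu\ne0$ and all the numbers $\nu(M_j)$ are integers, then}
\[{\rm dist}\,(b(\nu),R(M))\le\omega(\delta).\]

{\bf Proof.} By continuity, we may assume that all the masses of $\nu$ are
integer multiples of $2^{-L}$. We construct measures
$\nu_L=\nu,\,\nu_{L-1},\dots,\nu_0$ such that $2^l\nu_l$ is integer-valued
and $\nu_l(M_j)=\nu(M_j)$ for all $j$.

Let $l\ge1$. Regard $2^l\nu_l$ as a finite list of points with repetitions.
Each $M_j$ contains an even number of them, so the list can be divided into
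pairs $(a_i,a_i')$, each lying in one $M_j$. The differences $a_i-a_i'$ belong to
\[V=\{a-a':\ a,a'\in M,\ \|a-a'\|\le\delta\}, \qquad
d_n(V)\le\min\{\delta,\,2d_n(M)\}.\]
Lemma 1 gives signs with $\|\sum\varepsilon_i(a_i-a_i')\|\le\omega(\delta)$.
Keep $a_i$ if $\varepsilon_i=1$, keep $a_i'$ if $\varepsilon_i=-1$, and give each kept
point the mass $2^{1-l}$. The resulting measure $\nu_{l-1}$ has the required
properties, and
\[b(\nu_{l-1})-b(\nu_l)=2^{-l}\sum_i\varepsilon_i(a_i-a_i').\]
Summing over $l$, we obtain $\|b(\nu_0)-b(\nu)\|\le\omega(\delta)$, while
$b(\nu_0)\in R(M)$. Lemma 2 is proved.

\medskip

The next lemma is a qualitative form of Khinchine's flatness theorem.

\medskip

{\bf Lemma 3.} {\it Let $C\subset\mathbb{R}^r$ be a non-empty convex set on which the
form $y\mapsto\lambda\cdot y$ is unbounded for every
$\lambda\in\mathbb{Z}^r\setminus\{0\}$. Then ${\rm dist}(C,\mathbb{Z}^r)=0$.}

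\medskip

{\bf Proof.} Suppose that this distance is positive. Then there is a continuous
$\mathbb{Z}^r$-periodic function with positive mean which equals $-1$ on $C$.
Approximating it, we find a real-valued trigonometric polynomial
\[Q(y)=c_0+\sum_{j=1}^qc_je^{2\pi i\lambda_j\cdot y}, \qquad c_0>0, \quad
\lambda_j\in\mathbb{Z}^r\setminus\{0\},\]
which is negative on $C$. Given $H>0$, choose for every $j$ a segment in $C$ along
which $\lambda_j\cdot y$ varies by at least $H$. Let $y_1,\dots,y_q$ be independent
random points, uniformly distributed on these segments.
Then $y=(y_1+\dots+y_q)/q$ lies in $C$, and
\[\big|\mathbb{E}\,e^{2\pi i\lambda_j\cdot y}\big|\le
\big|\mathbb{E}\,e^{2\pi i\lambda_j\cdot y_j/q}\big|\le\frac{q}{\pi H}.\]
Hence $\mathbb{E}\,Q(y)>0$ for large $H$, a contradiction. Lemma 3 is proved.

\medskip

The last two lemmas concern functionals satisfying (\ref{obstr}) in our
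applications.

\medskip

{\bf Lemma 4.} {\it In the setting of Theorem $1$, let $0\in D$, and let $\Omega$ contain
a polynomial half-plane of degree $m$. Then there is a finite linear combination
$\ell(f)$ of values of $f$ and its derivatives at points of $D$ such that
\begin{equation}\label{positive}
    {\rm Re}\,\ell\big((z-\zeta)^{-1}\big)\ge c\,|\zeta|^{-2m},
    \qquad \zeta\in E,
\end{equation}
with some $c>0$. If $\Omega$ is connected, it suffices to use the point $0$.}

\medskip

{\bf Proof.} Put $Z=\overline{\mathbb{C}}\setminus\Omega$. By assumption, there is
a polynomial $P$ of degree $m$ with ${\rm Re}\,P\ge1$ on $Z\setminus\{\infty\}$.
Since $Z$ is closed and $0\notin Z$, for some $c>0$ we have
\[{\rm Re}\,\frac1{P(\zeta)}\ge\frac1{|P(\zeta)|^2}\ge 2c\,|\zeta|^{-2m},
\qquad \zeta\in Z\setminus\{\infty\}.\]
Write $\zeta^{2m}/P(\zeta)=Q(\zeta)+r(\zeta)$, where $Q$ is a polynomial of degree
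$m$, and $r$ is a rational function with all poles in $\Omega$.
Choose a point of $D$ in each component of $\Omega$, the point $0$ being
one of them. By Runge's theorem, there is a rational function $\tilde r$
with poles only at the chosen points such that $|\tilde r-r|\le c$ on $Z$.
Put
\[h(\zeta)=\zeta^{-2m}\big(Q(\zeta)+\tilde r(\zeta)\big).\]
Then $h(\infty)=0$, the poles of $h$ lie in $D$, and on $E\subset Z$ we have
$|h-1/P|\le c|\zeta|^{-2m}$. Hence ${\rm Re}\,h\ge c|\zeta|^{-2m}$ on $E$.
Define $\ell(f)$ as minus the sum of the residues of $fh$ at the poles of $h$.
By the residue theorem, $\ell((z-\zeta)^{-1})=h(\zeta)$ for $\zeta\in E$.
Lemma 4 is proved.

\medskip

{\bf Lemma 5.} {\it Let $D\subset\mathbb{R}^d$, $d\ge2$, be a bounded domain, and let
$W$ be the unbounded component of $\mathbb{R}^d\setminus\overline{D}$. Let $U$ be
continuous on $\overline{W}$ and harmonic in $W$. Suppose that $U$ tends to zero
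at infinity and has zero mean over all large spheres centered at the origin.
If $U$ is non-negative on $\partial W$, or integer-valued on $\partial W$,
then $U\equiv0$.}

\medskip

{\bf Proof.} The closed connected sets $\overline{W}$ and $\mathbb{R}^d\setminus W$
cover $\mathbb{R}^d$. Since $\mathbb{R}^d$ is unicoherent, their intersection
$\partial W$ is connected. So an integer-valued $U$ is constant on $\partial W$.
Changing the sign if necessary, we may assume in both cases that $U\ge0$
on $\partial W$. By the minimum principle, $U\ge0$ in $W$. The zero mean forces
$U$ to vanish near infinity, and hence throughout $W$. Lemma 5 is proved.

\bigskip

\noindent{\bf 3. Proof of Theorem 2}

\medskip

Let $x$ belong to the weak closure of $R(M)$. Fix $\varepsilon>0$, and choose
$\delta$ with $\omega(\delta)<\varepsilon$. By (\ref{widths}), the set $M$ is bounded and
$d_n(M)\to0$, so $M$ is totally bounded. Split it into disjoint sets
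$M_1,\dots,M_J$ of diameter at most $\delta$. For a finitely supported
positive measure $\nu$ on $M$, put
\[\kappa(\nu)=(\nu(M_1),\dots,\nu(M_J))\in\mathbb{R}^J.\]
Mazur's theorem alone would give a measure $\nu$ with $b(\nu)$ close to $x$.
To use Lemma 2, we must also make $\kappa(\nu)$ an integer vector.

For $A\subset\mathbb{Z}^J$, let $\mathcal{N}(A)$ be the set of non-zero integer-valued
measures $\nu$ with $\kappa(\nu)\in A$. Call $A$ {\it essential} if $x$ lies in
the weak closure of $b(\mathcal{N}(A))$. We shall use three facts.

1) The set $\mathbb{Z}^J$ is essential.

2) If a finite union of sets is essential, then one of these sets is essential.

3) If $A$ is essential, then $\|b(\nu)-x\|<\varepsilon$ for some
$\nu\in{\rm conv}\,\mathcal{N}(A)$. This is Mazur's theorem.

Among all essential cosets of subgroups of $\mathbb{Z}^J$, choose one, $\Lambda$,
for which the subgroup has the least rank $r$. Introduce affine coordinates on the
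affine hull of $\Lambda$ in which this hull is $\mathbb{R}^r$ and $\Lambda$
is $\mathbb{Z}^r$. The set
\[C=\big\{\kappa(\nu):\ \nu\in{\rm conv}\,\mathcal{N}(\Lambda),\
\|b(\nu)-x\|<\varepsilon\big\}\]
lies in this hull, is convex, and is non-empty by 3).

We claim that $C$ contains points arbitrarily close to $\Lambda$.
For $r=0$ this is clear. Let $r\ge1$, and take
$\lambda\in\mathbb{Z}^r\setminus\{0\}$ and $H>0$. The set
$\{y\in\Lambda:\ |\lambda\cdot y|\le H\}$ is a finite union of cosets of rank $r-1$.
By 2) and the minimality of $r$, it is not essential. Using 2) again, we see that
one of the sets
\[\{y\in\Lambda:\ \lambda\cdot y>H\}, \qquad \{y\in\Lambda:\ \lambda\cdot y<-H\}\]
is essential. Applying 3) to this set, we find a point $y\in C$ with
$|\lambda\cdot y|>H$. Thus $\lambda\cdot y$ is unbounded on $C$, and the claim follows
from Lemma 3.

Consequently, for any $\eta\in(0,1)$ there are a measure
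$\nu\in{\rm conv}\,\mathcal{N}(\Lambda)$ and integers $n_1,\dots,n_J$ such that
\[\|b(\nu)-x\|<\varepsilon, \qquad \sum_{j=1}^J|\nu(M_j)-n_j|<\eta.\]
Here $n_j\ge0$, and $n_j=0$ whenever $\nu(M_j)=0$. Since $\nu(M)\ge1$, not all $n_j$
are zero. Multiply $\nu$ by $n_j/\nu(M_j)$ on each $M_j$ of positive mass.
This changes $b(\nu)$ by at most $\eta\,d_0(M)$, and Lemma 2 applies to the
new measure. Therefore
\[{\rm dist}(x,R(M))\le\varepsilon+\eta\,d_0(M)+\omega(\delta)<2\varepsilon+\eta\,d_0(M).\]
As $\varepsilon$ and $\eta$ are arbitrary, $x$ lies in the norm closure of $R(M)$.

\smallskip

It remains to prove the criterion. A non-zero functional satisfying
(\ref{obstr}) clearly prevents density. Suppose there is no such functional.
By the first part, it suffices to show that $R(M)$ is weakly dense in $Y$.
In other words, for any linearly independent $\ell_1,\dots,\ell_k\in Y^*$ we must show
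that $R(M')$ is dense in $\mathbb{R}^k$, where $M'$ is the image of $M$ under
$(\ell_1,\dots,\ell_k)$. This finite-dimensional step is standard
(cf. \cite{Bor-2014}).

No non-zero linear form is non-negative on $M'$, so the convex cone generated
by $M'$ is the whole of $\mathbb{R}^k$. For $a\in M'$ we can therefore write
$-a=\sum t_ia_i$ with $a_i\in M'$, $t_i\ge0$. By Dirichlet's theorem, there are integers
$N\ge2$ and $k_i\ge0$ for which all the numbers $|Nt_i-k_i|$ are arbitrarily small.
Then the point $(N-1)a+\sum k_ia_i$ of $R(M')$ is arbitrarily close to $-a$.
Hence the closure of $R(M')$ is a group. On any proper closed subgroup of
$\mathbb{R}^k$ some non-zero linear form takes only integer values, and this is
excluded by our assumption. So the group is $\mathbb{R}^k$.

Theorem 2 is proved.

\bigskip

\noindent{\bf 4. Proof of Theorems 1, 3 and 4}

\medskip

We begin with a simple estimate of widths. Let $K\subset\mathbb{R}^d$ be compact, and
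let $X$ be the space of bounded $\mathbb{R}^d$-valued functions on $K$ with the
uniform norm. Suppose that the functions in $M$ are smooth in a fixed neighborhood
of $K$, and that their derivatives of each order are uniformly bounded there.
Split $K$ into $O(\varepsilon^{-d})$ parts of diameter at most $\varepsilon$, and on each
part replace a function by its Taylor polynomial of degree $d$. The error is
$O(\varepsilon^{d+1})$, whence
\begin{equation}\label{smooth}
    d_n(M)=O(n^{-1-1/d}).
\end{equation}
Thus Theorem 2 applies to such a set $M$ with $p=1$.

\medskip

{\bf Proof of Theorem 1.} (a) Let $K\subset D$ be compact. Since
$\overline{\mathbb{C}}\setminus D$ is connected, all bounded components of
$\mathbb{C}\setminus K$ lie in $D$. Adding them to $K$, we may assume that
$\overline{\mathbb{C}}\setminus K$ is connected. Let $Y$ be the uniform closure of the
restrictions of functions in $A(D)$ to $K$, regarded as a real space. The set
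\[M=\{(z-\zeta)^{-1}:\ \zeta\in E\}\subset Y\]
satisfies (\ref{smooth}), because ${\rm dist}(K,E)>0$. By Theorem 2, it suffices to show
that no non-zero $\ell\in Y^*$ satisfies (\ref{obstr}).

Suppose that such an $\ell$ exists. Write $\ell(f)={\rm Re}\int f\,d\mu$, where $\mu$ is
a complex measure on $K$, and put
\[h(\zeta)=\int\frac{d\mu(z)}{z-\zeta}, \qquad
\zeta\in\overline{\mathbb{C}}\setminus K.\]
The function $h$ is analytic, and $h(\infty)=0$. It is not identically zero:
otherwise $\mu$ would annihilate all polynomials and, by Runge's theorem, all of
$Y$. Hence $h$ is an open map. The compact set
$Z=\overline{\mathbb{C}}\setminus\Omega$ lies in the domain of $h$, and
$\partial Z\subset E\cup\{\infty\}$. We claim that for some $R$
\begin{equation}\label{near}
    {\rm Re}\,h(\zeta)\ge0, \qquad \zeta\in Z, \quad |\zeta|\ge R.
\end{equation}

Case 1: ${\rm Re}\,h\ge0$ on $E$. Since $h$ is open, the minimum of ${\rm Re}\,h$ over $Z$
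is attained on $\partial Z$, where ${\rm Re}\,h\ge 0$. This gives (\ref{near}).

Case 2: ${\rm Re}\,h$ is integer-valued on $E$. Let $Z^\circ$ be the interior of $Z$.
The set $h(Z^\circ)$ is bounded and open, and its boundary lies in $h(\partial Z)$,
hence on the lines ${\rm Re}\,w\in\mathbb{Z}$. If $h(Z^\circ)$ were non-empty, it would
contain a point with non-integer real part. The vertical line through this point
would meet the boundary of $h(Z^\circ)$, which is impossible. So $Z^\circ$ is empty and
$Z\subset E\cup\{\infty\}$. Near infinity we have $|h|<1$, and therefore
${\rm Re}\,h=0$ on $Z$ there. This gives (\ref{near}) again.

The function $1/h$ has a pole at infinity, so $1/h=P+O(1)$ there, where $P$ is a
non-constant polynomial. By (\ref{near}), ${\rm Re}\,P$ is bounded below on $Z$ near
infinity. Hence ${\rm Re}\,P\ge-C$ on the whole of $Z\setminus\{\infty\}$ for some
constant $C$. This means that
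\[\{z:\ {\rm Re}\,(-P(z)-C)>0\}\subset\Omega,\]
contrary to the hypothesis. Part (a) is proved.

\smallskip

(b) After a translation, $0\in D$. The functional $\ell$ of Lemma 4 is continuous on
$A(D)$ and has positive real part on $SF(E)$, so $SF(E)$ is not dense.

Suppose that a sequence of fractions in $SF(E)$ converges to $f$ in $A(D)$.
Let $z_{j,k}$ be the poles of the $j$th fraction, and put
$p_j(z)=\prod_k(1-z/z_{j,k})$. By (\ref{positive}), the sums
$\sum_k|z_{j,k}|^{-2m}$ are bounded in $j$. Let $Q_j$ be the Taylor polynomial of
$\log p_j$ at $0$ of degree $2m-1$. Its coefficients are bounded in $j$, since
$p_j'/p_j\to f$ near $0$. We have
\[p_j(z)=e^{Q_j(z)}\prod_k\mathcal{E}(z/z_{j,k}), \qquad
\mathcal{E}(w)=(1-w)\exp\Big(w+\dots+\frac{w^{2m-1}}{2m-1}\Big),\]
and $\log|\mathcal{E}(w)|\le C|w|^{2m}$ for all $w$. Therefore
\[|p_j(z)|\le\exp\big(C'(1+|z|^{2m})\big), \qquad z\in\mathbb{C}.\]
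A subsequence of $(p_j)$ converges to an entire function $F$ of order at most $2m$,
with $F(0)=1$. By Hurwitz's theorem its zeros lie on $E$, and $f=F'/F$ in $D$.
Theorem 1 is proved.

\medskip

In the remaining two proofs, $W$ is the unbounded component of
$\mathbb{R}^d\setminus\overline{D}$, so that $\partial W\subset\partial D$. We put
\[k_y(x)=\frac{x-y}{|x-y|^d}, \qquad M=\{k_y:\ y\in\partial W\}.\]
The kernel $k_y(x)$ is harmonic in $y\ne x$ and tends to zero as $y\to\infty$. Its mean
over any sphere $|y|=R>|x|$ is zero. Also, if $u$ is harmonic near a compact set
$K$, and $\chi$ is a smooth cut-off function equal to $1$ near $K$ and
supported where $u$ is harmonic, then
\begin{equation}\label{Green}
    \nabla u(x)=c_d\int k_y(x)\,\Delta(\chi u)(y)\,dy, \qquad x\in K.
\end{equation}
Here the integration is over a compact subset of $\mathbb{R}^d\setminus K$.

\medskip

{\bf Proof of Theorem 3.} Let $K\subset D$ be compact. As before, we may assume that
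$\mathbb{R}^d\setminus K$ is connected. Let $Y$ be the uniform closure on $K$ of the
gradients of functions harmonic in $D$. Then $M\subset Y$, and (\ref{smooth}) holds.

Let $\ell\in Y^*$ satisfy (\ref{obstr}). Extend it to all continuous vector fields on
$K$, and put $U(y)=\ell(k_y)$. This function is harmonic in $\mathbb{R}^d\setminus K$.
By Lemma 5, it vanishes in $W$, and hence in the whole connected set
$\mathbb{R}^d\setminus K$. By (\ref{Green}), $\ell=0$ on $Y$. Theorem 2 now shows that
$R(M)$ is dense in $Y$. Theorem 3 is proved.

\medskip

{\bf Proof of Theorem 4.} Let $X$ be the space of vector fields on $D$ with finite norm
(\ref{norm}); it has martingale type $p$. The boundary of a bounded domain has
$s\ge d-1$, so (\ref{beta}) gives
\[\beta>0, \qquad \gamma:=\beta+d-p(d-1)>s.\]
For $y\notin D$ and $x\in D$ we have $\rho(x)\le|x-y|$, whence
\begin{equation}\label{local}
    \int_{D\cap\{|x-y|<t\}}|k_y(x)|^p\rho(x)^\beta\,dx\le Ct^\gamma.
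\end{equation}
In particular, the map $y\mapsto k_y$ is continuous from $\mathbb{R}^d\setminus D$ to $X$.

Fix an integer $l>\gamma/p$. Cover $\partial W$ by $O(\varepsilon^{-s})$ balls of radius
$\varepsilon$ with centers on $\partial W$. Let $y\in\partial W$ lie in the ball with
center $a$. For $|x-a|\le2\varepsilon$, replace $k_y(x)$ by zero. For $|x-a|>2\varepsilon$,
replace it by its Taylor polynomial in $y$ at $a$ of degree $l-1$; the error
here is at most $C\varepsilon^l|x-a|^{1-d-l}$. By (\ref{local}) and $\rho(x)\le|x-a|$,
the $p$th power of the norm of the total error does not exceed
\[C\varepsilon^\gamma+C\varepsilon^{lp}\int_{2\varepsilon}^\infty t^{\gamma-lp-1}\,dt
\le C'\varepsilon^\gamma.\]
All the approximating fields lie in one subspace of $X$ of dimension
$O(\varepsilon^{-s})$. Thus $d_n(M)^p=O(n^{-\gamma/s})$, and (\ref{widths}) holds.

Let $Y$ be the closed linear span of $M$. Suppose that $\ell\in X^*$ satisfies
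(\ref{obstr}). Lemma 5, applied to $U(y)=\ell(k_y)$, shows that $U=0$ on
$\overline{W}$. This has two consequences. First, $\ell=0$ on $Y$, so $R(M)$ is dense in
$Y$ by Theorem 2. Second, by (\ref{Green}) with $K=\mathbb{R}^d\setminus W$, we have
$\ell(\nabla u)=0$ for every $u$ harmonic near $\mathbb{R}^d\setminus W$. This applies in
particular to any $\ell$ vanishing on $Y$, so $\nabla u\in Y$ by the Hahn--Banach
theorem. The first assertion of the theorem follows.

Now let $d=2$, and let $D$ be a Jordan domain. Then $\mathbb{C}\setminus W=\overline{D}$
and $\overline{k_y(z)}=(z-y)^{-1}$. By the above, the closure of $SF(\partial D)$
contains every function analytic in a simply connected neighborhood of
$\overline{D}$. The density of such functions is classical; we recall the argument.

Take Jordan domains $D_j\supset\overline{D}$ bounded by level curves of the Green
function of $W$ and shrinking to $\overline{D}$. By Carath\'eodory's kernel theorem,
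suitably normalized conformal maps $\varphi_j:D_j\to D$ converge to the identity in
$D$. Let $r_G(z)$ denote the conformal radius of a domain $G$ at $z$. Then
\[\rho\le r_D\le4\rho, \qquad r_D\le r_{D_j}, \qquad
r_D\circ\varphi_j=|\varphi_j'|\,r_{D_j}.\]
Given an analytic function $f$ with finite norm, put
$f_j=(f\circ\varphi_j)(\varphi_j')^{(\beta+2)/p}$, choosing the branch so that
$f_j\to f$ pointwise in $D$. These functions are analytic in $D_j$, and
\[\int_D|f_j|^pr_D^\beta\le\int_{D_j}|f_j|^pr_{D_j}^\beta=\int_D|f|^pr_D^\beta.\]
Together with pointwise convergence, this inequality implies $\|f_j-f\|\to0$.

Theorem 4 is proved.

\smallskip

{\bf Remark 3.} The estimate (\ref{smooth}) does not depend on the geometry of $D$
and $E$. Hence, for an arbitrary open set $D$ and any $E\subset\mathbb{C}\setminus D$,
the closure of $SF(E)$ in $A(D)$ coincides with its weak closure. The method is
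qualitative, and it gives no bound for the number of poles required for a given accuracy.

\end{document}
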